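\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mO}{\mathbb{O}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\El}{\mathrm{E}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Unitriangular factorisation and stable rank]
{On unitriangular factorisation over commutative Banach algebras
and algebras of invariant Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

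\begin{abstract}
Let $A$ be a commutative unital complex Banach algebra of Bass stable rank $s$,
and let $t_n(A)$ be the least number of unitriangular factors that suffices for
every matrix in the elementary group $\El_n(A)$. We prove that
\[
2\Big\lceil \frac{s-2}{n-1}\Big\rceil+1\le t_n(A)\le
2\Big\lceil \frac{s+2}{n-1}\Big\rceil+13\qquad (n\ge2).
\]
Nothing is assumed about the maximal ideal space. In particular, $\El_n(A)$ is
boundedly generated by elementary matrices if and only if $s$ is finite.
For the algebras $\mathscr W_G$, $\mathscr A_G$, $\mathscr O_{b,G}$ of Dirichlet
series invariant under a group $G$ of permutations of the primes, we obtain
$t_n=d/(n-1)+O(1)$ with an absolute error term, where $d$ is the number of primes
with finite orbit. Brudnyi and Sasane had proved a lower bound of order $d/n^2$
and a non-explicit upper bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
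{\small\tableofcontents}

\section{Introduction}

Over a field, every matrix of determinant one is a product of four unitriangular
matrices. When the entries depend on parameters, both the existence and the length
of such a factorisation become questions of topology and analysis. Existence was
proved for null-homotopic continuous matrices by Vaserstein \cite{Vas}, and for
holomorphic ones by Ivarsson and Kutzschebauch \cite{IK}, who thereby answered a
question of Gromov. These theorems bound the length by an unspecified function of
the dimension of the parameter space; see the survey \cite{HuK}.

Brudnyi and Sasane \cite{BS} studied this problem for three algebras $\mathscr W_G$,
$\mathscr A_G$, $\mathscr O_{b,G}$ of Dirichlet series invariant under a group $G$
of permutations of the primes. Suppose that exactly $d$ primes have finite orbit.
They showed that the number $t_n$ of factors needed for $n\times n$ matrices lies
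between $\lfloor d/(n^2-1)\rfloor-3$ and $v(2d)+5$, where $v$ is Vaserstein's
function. As a separate result, they found the Bass stable rank of these algebras
to be $\lfloor d/2\rfloor+1$.

We show that the two invariants determine each other up to a bounded error, and
that this is true in every commutative complex Banach algebra
(Theorem~\ref{main}). For the algebras of \cite{BS} we deduce that
$t_n=d/(n-1)+O(1)$ (Theorem~\ref{dirichlet}).

The upper bound rests on a general position theorem in which the stable rank takes
the place of dimension (Theorem~\ref{gp}). We apply it to a twisted form of the
Grassmannian model of the loop group and its Birkhoff stratification, for which see
Pressley and Segal \cite[Ch.~8]{PS}. This gives a short null-homotopy, and hence a
short continuous factorisation. The use of an Oka principle to make a continuous
factorisation holomorphic comes from \cite{IK}, and its transfer to Banach algebras
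from \cite{Bru}. We need a version that preserves the number of triangular factors,
and obtain it from the cluster structure of braid varieties. For the lower bound we
compare two null-homotopies of one matrix on subsets where they become loops, in
the spirit of Phillips \cite{Phi}. The obstruction we use is a James--Hopf
invariant, which remains effective on infinite-dimensional spaces.

The results are stated in Sections~\ref{S2} and~\ref{S3}. Section~\ref{S4} collects
the tools from Oka theory. Theorem~\ref{gp} is proved in Section~\ref{S5}, the two
halves of Theorem~\ref{main} in Sections~\ref{S6} and~\ref{S7}, and the remaining
statements in Section~\ref{S8}.

\section{Basic Definitions and Results}\label{S2}

\subsection{Stable rank and the number of factors}

All rings below are commutative and unital, and all Banach algebras are complex.
We write $U_q(A)$ for the set of $q$-tuples that generate the unit ideal of $A$.
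A tuple $(a,b)\in U_{q+1}(A)$, with $a\in A^q$ and $b\in A$, is {\em reducible} if
$a+bh\in U_q(A)$ for some $h\in A^q$. The {\em stable rank} $\sr A$ is the least
$q\ge1$ for which all of $U_{q+1}(A)$ is reducible.

For $n\ge2$, let $\El_n(A)\subset\SL_n(A)$ be the group generated by the elementary
matrices. Let $t_n(A)$ be the least $t$ such that each element of $\El_n(A)$ is a
product of $t$ upper or lower unitriangular matrices. Both $\sr A$ and $t_n(A)$ may
be infinite, and $t_n(A)\ge t_n(\mC)=4$ if $A$ has a complex homomorphism.

It is classical that $\sr A=1$ implies $t_n(A)\le4$. For larger stable rank there is
no such implication for rings: $\sr\mC[z]=2$, while $t_n(\mC[z])=\infty$ by a theorem
of van der Kallen \cite{Kal}. Dennis and Vaserstein \cite[Thm.~20]{DV} proved that
$t_n(A)\le6$ for large $n$, provided that $\sr A$ {\em and} some $t_m(A)$ are finite.
For a Banach algebra whose maximal ideal space $M(A)$ has finite covering dimension,
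Brudnyi \cite{Bru} proved that $t_n(A)\le v(\dim M(A))+5$. Here $v(D)$ is the bound of
\cite{Vas} for continuous matrices on $D$-dimensional spaces. Precise information is
available in low dimensions; see \cite{IK2}, \cite{HuK} and the recent note \cite{Lei}.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $A$ be a commutative unital complex Banach algebra and let $s=\sr A\le\infty$.
Then for all $n\ge2$,
\begin{equation}\label{eqmain}
2\Big\lceil \frac{s-2}{n-1}\Big\rceil+1\le t_n(A)\le
2\Big\lceil \frac{s+2}{n-1}\Big\rceil+13 .
\end{equation}
In particular, if $s<\infty$, then $-3\le t_n(A)-\frac{2s}{n-1}\le17$.
\end{theorem}

A unitriangular matrix is a product of $n(n-1)/2$ elementary ones. Thus we obtain

\begin{corollary}
Let $A$ be a Banach algebra and $n\ge2$. The group $\El_n(A)$ is boundedly generated
by elementary matrices if and only if $\sr A<\infty$.
\end{corollary}

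The theorem also has a consequence in which no matrices appear. The behaviour of
stable ranks under homomorphisms with dense range was studied in \cite{CS2}.

\begin{corollary}\label{dense}
If there is a unital homomorphism of Banach algebras $A\to B$ with dense range, then
$\sr B\le\sr A+11$.
\end{corollary}

\subsection{General position}

A {\em hull} is the set of common zeros in $M(A)$ of the Gelfand transforms $\hat a$
of a family of elements $a\in A$. A smooth complex algebraic variety is {\em of class
$\mathcal A_0$} if it is covered by Zariski open subsets isomorphic to affine spaces.

\begin{theorem}\label{gp}
Let $A$ be a Banach algebra with $\sr A\le s<\infty$, and let $Z\subset M(A)$ be a
hull. Let $E$ be of class $\mathcal A_0$, and let $\Sigma\subset E$ be a closed
algebraic subset of complex codimension at least $s+3$. Then every continuous map
$\phi:M(A)\to E$ with $\phi(Z)\cap\Sigma=\emptyset$ is homotopic, relative to $Z$,
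to a map into $E\setminus\Sigma$.
\end{theorem}

\section{Algebras of Invariant Dirichlet Series}\label{S3}

Let $G$ be a group of permutations of $\mN$. It permutes the primes
$p_1<p_2<\cdots$, and so acts on Dirichlet series. Let $\mO\subset\mN$ be the union of
its finite orbits. We use the algebras $\mathscr W_G$, $\mathscr A_G$,
$\mathscr H_G^\infty$, $\mathscr O_{b,G}$ of $G$-invariant series defined in
\cite[\S2]{BS}. If $\mO$ is infinite, they all have $t_n=\infty$ by \cite[\S3.4]{BS}.

So let $d=|\mO|<\infty$, and let $\Gamma$ be the finite group of permutations of the
coordinates of $\mC^d=\mC^\mO$ induced by $G$. The substitution $z_i=p_i^{-\zeta}$,
where $\zeta$ is the variable of the series, identifies the four algebras with the
$\Gamma$-invariant parts of the Wiener algebra $W(\mD^d)$, the polydisc algebra
$A(\mD^d)$, $H^\infty(\mD^d)$ and $\mathcal O(\mD^d)$, respectively. Moreover,
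$M(\mathscr W_G)=M(\mathscr A_G)=\overline{\mD}{}^d/\Gamma$; see \cite[\S2]{BS}.
For $A\in\{\mathscr W_G,\mathscr A_G,\mathscr O_{b,G}\}$, \cite[Thm.~3.7]{BS} states
that $\SL_n(A)=\El_n(A)$ and
\[
\max\Big\{4,\Big\lfloor\frac{d}{n^2-1}\Big\rfloor-3\Big\}\le t_n(A)\le v(2d)+5 .
\]

\begin{theorem}\label{dirichlet}
Let $d=|\mO|<\infty$ and $n\ge2$. For $A\in\{\mathscr W_G,\mathscr A_G\}$,
\[
\frac{d-3}{n-1}+1\le t_n(A)\le\frac{d+4}{n-1}+15 .
\]
For the Fr\'echet algebra $\mathscr O_{b,G}$,
\[
\frac{d-3}{n-1}-2\le t_n(\mathscr O_{b,G})\le\frac{d+6}{n-1}+15 .
\]
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item No estimate depending only on the maximal ideal space can give the upper bound
for $\mathscr W_G$ and $\mathscr A_G$. Indeed, $C(\overline{\mD}{}^d/\Gamma)$ has
stable rank $d+1$ by \cite{Vas71}, so it has $t_n=2d/(n-1)+O(1)$.
\item Theorem~\ref{main} also applies to $\mathscr H^\infty_G$, although the corona
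theorem fails for $H^\infty(\mD^d)$ when $d\ge2$ \cite{PWY}. It expresses
$t_n(\mathscr H^\infty_G)$ through the stable rank of this algebra, which we do not
compute.
\item The additive constants in Theorems~\ref{main} and~\ref{dirichlet} have not been
optimised, and we do not determine the exact value of $t_n$.
\end{enumerate}
\end{remark}

\section{Holomorphic Maps on Maximal Ideal Spaces}\label{S4}

\subsection{Preliminaries}

Let $A$ be a Banach algebra and $M=M(A)$. We use the following standard facts.

\begin{itemize}
\item[(F1)] If $q\ge\sr A$, then every element of $U_{q+1}(A)$ is reducible, and
$\El_{q+1}(A)$ acts transitively on $U_{q+1}(A)$; see \cite{Vas71}.
\item[(F2)] For a hull $Z\ne\emptyset$, the algebra $A_Z=A/\{a:\hat a|_Z=0\}$ has
maximal ideal space $Z$. It satisfies $\sr A_Z\le\sr A$ and $t_n(A_Z)\le t_n(A)$.
Finite unions and intersections of hulls are hulls. For disjoint hulls $Z_0,Z_1$
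there is $b\in A$ with $\hat b=0$ on $Z_0$ and $\hat b=1$ on $Z_1$.
\item[(F3)] A tuple $(a,b)\in U_{q+1}(A)$ is reducible if and only if the restriction
of $\hat a$ to $\{\hat b=0\}$ extends to a continuous map
$M\to\mC^q\setminus\{0\}$; see \cite{CS}.
\item[(F4)] $\El_n(A)$ is the path component of the identity in $\SL_n(A)$; see
\cite[\S7]{Mil}.
\end{itemize}

We also use Borsuk's homotopy extension theorem for maps from compact Hausdorff
spaces to manifolds. Oka manifolds are allowed to be disconnected. We need the
following results about them.

\begin{itemize}
\item[(O1)] A continuous map $h$ from a Stein manifold to an Oka manifold is homotopic
to a holomorphic map. If $h$ is holomorphic near a compact holomorphically convex set,
the homotopy can be kept uniformly close to $h$ on that set \cite[Thm.~5.4.4]{For}.
\item[(O2)] The complement of a closed algebraic subset of codimension at least two in
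a variety of class $\mathcal A_0$ is Oka \cite[\S6.4]{For}.
\item[(O3)] A manifold is Oka if finitely many complete holomorphic vector fields span
its tangent spaces, or if it is a holomorphic fibre bundle with Oka base and fibre
\cite[\S5.6]{For}. It is also Oka if it is covered by Zariski open Oka subsets
\cite{Kus}.
\item[(O4)] Suppose that a holomorphic submersion onto a reduced Stein space is a
holomorphic fibre bundle with Oka fibre over each stratum of a finite complex analytic
stratification. If it has a continuous section, then it has a holomorphic section
\cite{For10}.
\end{itemize}

\subsection{Holomorphic representatives}

For a finite tuple $a\in A^N$ and a hull $Z$, let $K_a(Z)\subset\mC^N$ be the
polynomial hull of $\hat a(Z)$, and put $K_a=K_a(M)$. As $a$ is enlarged, the sets
$K_a(Z)$ form an inverse system under the coordinate projections. Its limit is $Z$,
because a point of the limit is a character of $A$ that annihilates every element
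vanishing on $Z$. Compactness now gives the Arens--Calder\'on principle:
\begin{equation}\label{AC}
\begin{array}{l}
\text{given a neighbourhood of $\hat a(Z)$, there is a tuple $a'\supset a$}\\
\text{such that $K_{a'}(Z)$ projects into this neighbourhood.}
\end{array}
\end{equation}

A map from $M$ to a complex manifold $E$ is called {\em $A$-holomorphic} if it equals
$h\circ\hat a$, where $h$ is holomorphic on a Stein neighbourhood of $K_a$. By the
holomorphic functional calculus, an $A$-holomorphic function is a Gelfand transform.
By Cartan's Theorem~A, the preimage of a closed analytic subset of $E$ under an
$A$-holomorphic map is therefore a hull.

\begin{lemma}\label{holo}
Let $E'\subset E$ be Oka manifolds, with $E'$ open in $E$, and let $Z$ be a hull.
Every continuous map of pairs $\phi:(M,Z)\to(E,E')$ is homotopic, as a map of pairs,
to an $A$-holomorphic map.
\end{lemma}

\begin{proof}
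Embed $E$ in a Euclidean space as a neighbourhood retract. Approximate $\phi$ by a
polynomial in some $\hat a$ and its conjugate, compose with the retraction, and use
\eqref{AC}. This replaces $\phi$ by $h\circ\hat a$, where $h$ is a continuous map to
$E$ from a Stein neighbourhood of $K_a$, and $h(K_a(Z))\subset E'$. Apply (O1) for $E'$
on a Stein neighbourhood of $K_a(Z)$ and cut off the homotopy. Then $h$ is holomorphic
near $K_a(Z)$. Finally, apply (O1) for $E$, with approximation on $K_a(Z)$.
\end{proof}

\subsection{An Oka principle for triangular factorisations}

A {\em triangular factorisation of length $K$} is a product $b_1\cdots b_K$ of
invertible matrices, where $b_j$ is upper triangular for odd $j$ and lower triangular
for even $j$.

\begin{proposition}\label{oka}
Let $K\ge3$.
\begin{itemize}
\item[\rm(1)] If a holomorphic map from a finite-dimensional reduced Stein space to
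$\GL_n(\mC)$ has a continuous triangular factorisation of length $K$, then it has a
holomorphic one of length $K$.
\item[\rm(2)] If $f\in\GL_n(A)$ and $\hat f$ has a continuous triangular factorisation
of length $K$, then $f$ has one of length $K$ over $A$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $B^\pm\subset\GL_n(\mC)$ be the upper and lower triangular groups, $N^\pm$
their unitriangular subgroups, and $F^\pm$ the complete flags that they fix. Let
$(B_j,F^{(j)})$ be $(B^+,F^+)$ for odd $j$ and $(B^-,F^-)$ for even $j$. The product map
\[
\mu:B_1\times\cdots\times B_K\to\GL_n(\mC)
\]
is a submersion, since this is already so for two factors. It is equivariant for
$B_1\times B_K$, so it is a holomorphic fibre bundle over each Bruhat cell $B_1gB_K$,
where $g$ is a permutation matrix. By (O4), applied to the pullback of $\mu$, it is
enough to show that $\mu^{-1}(g)$ is Oka.

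To a point of $\mu^{-1}(g)$ assign the flags $F_j=b_1\cdots b_jF^{(j)}$. Then
$F_1=F^+$, $F_K=gF^{(K)}$, and consecutive flags are opposite. Let $Y$ be the variety
of all such chains of flags. For $j<K$, the partial product $b_1\cdots b_j$ can be any
matrix carrying $(F^{(j)},F^{(j+1)})$ to $(F_j,F_{j+1})$. Hence $\mu^{-1}(g)$ is a
principal bundle over $Y$ whose group is an algebraic torus.

The flags opposite to $F_K$ form the set $wN^-F^+$ for a permutation matrix $w$. The
action of $N^+\cap wN^-w^{-1}$ identifies this set with
$(N^+\cap wN^-w^{-1})\times B^-wF^+$. This group fixes $F_1$. So $Y$ is the product of
an affine space and the variety $Y'$ of chains $F^+=F_1,\dots,F_{K-1}$ of consecutively
opposite flags with $F_{K-1}\in B^-wF^+$.

Now $Y'$ is the braid Richardson variety of $w$ and of the word formed by $K-2$ reduced
words of the longest permutation \cite[\S2.7]{GLSS}. Its coordinate ring is a locally
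acyclic cluster algebra of full rank \cite[Thm.~1.1 and \S5]{GLSS}; see also
\cite{CGG}. Such a variety is covered by Zariski open isolated cluster varieties
\cite{Mul}. These again have full rank, since mutation and freezing preserve this
property. Each of them thus has the form
\[
\{(y,y',\tau)\in\mC^p\times\mC^p\times T:\ y_iy_i'=1+\chi_i(\tau),\ 1\le i\le p\},
\]
where $\chi_1,\dots,\chi_p$ are independent characters of an algebraic torus $T$. This
is a principal bundle with group $\bigcap_i\ker\chi_i$ over the $p$th power of the
surface $\{(y,y')\in\mC^2:yy'\ne1\}$. The complete vector fields $(1-yy')\partial_y$
and $(1-yy')\partial_{y'}$ span the tangent spaces of that surface. By (O3), the
manifolds $Y'$, $Y$ and $\mu^{-1}(g)$ are Oka.

(2) Take a tuple $a$ containing the entries of $f$, and let $\zeta$ be the matrix formed
by the corresponding coordinates of $\mC^N$. As in Lemma~\ref{holo}, after enlarging $a$
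we can approximate the factors $b_3,\dots,b_K$ by continuous maps defined near $K_a$.
The set $B^+B^-$ is open, so by \eqref{AC} we may assume that
$\zeta(b_3\cdots b_K)^{-1}\in B^+B^-$ on a Stein neighbourhood of $K_a$. Gaussian
elimination gives a continuous factorisation of $\zeta$ there. Apply part (1), and then
the functional calculus.
\end{proof}

The next lemma is a well-known form of Whitehead's lemma.

\begin{lemma}\label{diag}
Over any ring, a matrix of determinant one with a triangular factorisation of length
$K\ge2$ is a product of $K+2$ alternately upper and lower unitriangular matrices.
\end{lemma}

\begin{proof}
Collect the diagonal parts of the factors into one matrix
$\delta=\mathrm{diag}(\delta_1,\dots,\delta_n)$, placed between the first two factors.
Put $\tau_j=\delta_{j+1}\cdots\delta_n$, so that $\tau_0=\tau_n=1$. Let $l$ and $u$ be
the bidiagonal unitriangular matrices with $l_{j+1,j}=(\tau_j-1)/\tau_{j+1}$ and
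$u_{j,j+1}=1$. By descending induction on $j$, the minor of $lu$ in rows and columns
$j+1,\dots,n$ equals $\tau_j$. Hence $lu=u'\delta l'$ with $u'$ upper and $l'$ lower
unitriangular. Substitute $\delta=(u')^{-1}lu(l')^{-1}$, and merge the two outer factors
with their neighbours.
\end{proof}

\section{Proof of Theorem~\ref{gp}}\label{S5}

\subsection{Auxiliary results}

For a compact space $Y$, the Banach algebra $C(Y,A)$ has maximal ideal space
$Y\times M$. The following estimate is related to those of Corach and Larotonda
\cite{CL}.

\begin{lemma}\label{param}
Let $\sr A\le s$. Then $U_q(A)$ is path connected for $q\ge s+1$, and
$\sr C(Y,A)\le s+\dim Y$ for every compact polyhedron $Y$.
\end{lemma}

\begin{proof}
For $(a,b)\in U_{q+1}(A)$, put $R(a,b)=\{h\in A^q:a+bh\in U_q(A)\}$. This set is
nonempty for $q\ge s$. We claim that it is path connected for $q\ge s+1$. The case
$b=1$ is the first assertion of the lemma.

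By a translation and (F1), we may assume that $a=(1,0,\dots,0)$. The element $b$ is
invertible modulo $1+bh_1$. So $h\in R(a,b)$ if and only if $(1+bh_1,h_2,\dots,h_q)$ is
unimodular, and then $(1+bh_1,h_2,\dots,h_{q-1},bh_q)$ is unimodular too. Reduce the
latter tuple by some $c\in A^{q-1}$. Move $h_1$ linearly to $h_1+c_1h_q$, and $h_i$ to
$h_i+c_ibh_q$ for $1<i<q$. This path stays in $R(a,b)$, and at its end
$(1+bh_1,h_2,\dots,h_{q-1})$ is unimodular. Now move $h_q$ to $1$, and then the other
entries to $0$. The claim follows.

We prove the second assertion by induction on $j=\dim Y$, the case $j=0$ being clear.
Let $q=s+j$. For $i<j$ we have $q\ge\sr C(S^i,A)+1$. The claim, applied to constant
tuples over $C(S^i,A)$, shows that the space of maps $S^i\to R(a,b)$ is path connected.
So $R(a,b)$ is $(j-1)$-connected for every $(a,b)\in U_{q+1}(A)$.

Now let $(a,b)\in U_{q+1}(C(Y,A))$. The set
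$\mathcal R=\{(y,h):h\in R(a(y),b(y))\}$ is open in $Y\times A^q$. It is therefore
completely metrisable, and its fibres over $Y$ form a lower semicontinuous,
equi-locally contractible family of closed subsets of $\mathcal R$. By Michael's
theorem \cite[Thm.~1.2]{Mic}, such a family of $(j-1)$-connected sets over a
$j$-dimensional base has a continuous selection. This selection reduces $(a,b)$.
\end{proof}

\begin{lemma}\label{slice}
Let $\sr A\le s$, let $Z$ be a hull, and let $b\in A$. Every continuous map
$Z\cap\{\re\hat b=\frac12\}\to\mC^{s+2}\setminus\{0\}$ is null-homotopic.
\end{lemma}

\begin{proof}
The domain is homeomorphic to the hull $\{(t,x):x\in Z,\ \hat b(x)=\frac12+it\}$ of the
algebra $C([-\|b\|,\|b\|],A)$. If nonempty, it is the maximal ideal space of an algebra
$B$ with $\sr B\le s+1$, by Lemma~\ref{param} and (F2). By Lemma~\ref{holo}, the map is
homotopic to the Gelfand transform of an element of the path connected set $U_{s+2}(B)$.
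\end{proof}

\subsection{Proof of Theorem~\ref{gp}}

It suffices to find a homotopy $\phi_t$ of maps of pairs $(M,Z)\to(E,E\setminus\Sigma)$
from $\phi$ to a map into $E\setminus\Sigma$. Indeed, such a homotopy keeps a
neighbourhood of $Z$ off $\Sigma$. We can then replace it by $\phi_{\rho(x)t}(x)$, where
$\rho:M\to[0,1]$ is $0$ on $Z$ and $1$ outside that neighbourhood.

We use Noetherian induction on $\Sigma$. Let $\Sigma\ne\emptyset$ and $q=s+2$. Take a
chart $\mC^N$ containing a smooth point $y_0$ of $\Sigma$. As $\dim\Sigma<N-q$, a generic
linear projection $\mC^N\to\mC^{N-q}$ is finite on $\Sigma\cap\mC^N$, is immersive on it at
$y_0$, and sends no other point of it to the image of $y_0$. It therefore restricts to a
closed embedding of $\Sigma\cap\mC^N$ over an affine Zariski neighbourhood $V_0$ of that
image. After subtracting a regular map $V_0\to\mC^q$ from the fibre coordinates, we have
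a Zariski open set $V\subset E$ with
\[
V\cong V_0\times\mC^q,\qquad \Sigma\cap V=\Sigma_0\times\{0\}\ne\emptyset,
\]
where $\Sigma_0$ is closed in $V_0$.

By induction, we may assume that $\phi$ avoids $\Sigma'=\Sigma\setminus V$. By (O2) and
Lemma~\ref{holo} for the pair $(E\setminus\Sigma',E\setminus\Sigma)$, we may also assume
that $\phi$ is $A$-holomorphic. Then
\[
Z_0=Z\cup\phi^{-1}(E\setminus V),\qquad Z_1=\phi^{-1}(\Sigma),\qquad
Z_2=\phi^{-1}\big(\overline{\Sigma_0\times\mC^q}\big)
\]
are hulls, and $Z_0\cap Z_1=\emptyset$. Choose $b$ for $Z_0,Z_1$ as in (F2). Put
$P=\{\re\hat b\ge\frac12\}$ and $P'=\{\re\hat b=\frac12\}$.

On $P$ we can write $\phi=(\phi_0,y)\in V_0\times\mC^q$, and $y\ne0$ on $Z_2\cap P'$. By
Lemma~\ref{slice} and Borsuk's theorem, $y|_{Z_2\cap P'}$ extends without zeros to
$Z_2\cap P$. By Tietze's theorem it extends further to a map $\tilde y:P\to\mC^q$ that
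equals $y$ on $P'$. Move $y$ linearly to $\tilde y$, and leave $\phi$ unchanged outside
$P$. The resulting map avoids $\Sigma$. \hfill$\Box$

\section{Proof of the Upper Bound in Theorem~\ref{main}}\label{S6}

\subsection{Submodules of $\mC[\lambda]^n$}

Let $Q_r$ be the variety of $\mC[\lambda]$-submodules $L\subset\mC[\lambda]^n$ of
codimension $r$. It is the moduli space of controllable linear systems, and it has the
following charts \cite{HaK}. For $\alpha\in\mZ_{\ge0}^n$ with $\sum\alpha_i=r$, consider
those $L$ for which the monomials $\lambda^je_i$ with $j<\alpha_i$ form a basis of
$\mC[\lambda]^n/L$. The coordinates of $\lambda^{\alpha_1}e_1,\dots,\lambda^{\alpha_n}e_n$
in this basis identify the set of such $L$ with $\mC^{nr}$. Thus $Q_r$ is of class
$\mathcal A_0$. A family of submodules is continuous precisely when the quotients form a
vector bundle in which the monomials are continuous sections. Let
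$\mathcal P_j\subset\mC[\lambda]^n$ consist of the polynomials of degree less than $j$.

\begin{lemma}\label{codim}
Let $k\ge1$. Outside an algebraic subset of $Q_r$ of codimension at least
$(n-1)(k-1)+1$, each $L$ admits integers $0\le i\le j\le i+k$ with
$L\cap\mathcal P_i=0$ and $L+\mathcal P_j=\mC[\lambda]^n$.
\end{lemma}

\begin{proof}
Order the monomials first by degree and then by index. Keep those that are independent
of their predecessors modulo $L$. They form the basis belonging to some $\alpha$, the
tuple of Kronecker indices of $L$. The two identities hold with $i=\min\alpha$ and
$j=\max\alpha$.

The expansion of $\lambda^{\alpha_l}e_l$ contains no monomial of degree above $\alpha_l$.
So $L$ lies in a fixed coordinate subspace of the chart $\alpha$, of codimension
$\sum_{l,l'}\max\{\alpha_{l'}-\alpha_l-1,0\}$. Suppose that $j-i\ge k+1$. The pair of
extreme indices contributes at least $k$ to this sum. Each of the other $n-2$ indices,
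paired with the two extreme ones, contributes at least $k-1$.
\end{proof}

\subsection{Lattices}

Let $u$ be a unitary matrix. Let $V$ be the linear span of the functions
\[
t\mapsto e^{2\pi i\mu t}\xi\qquad(\mu\in\mR,\ \xi\in\mC^n,\ u\xi=e^{2\pi i\mu}\xi),
\]
with the inner product of $L^2([0,1],\mC^n)$. Terms with different frequencies $\mu$ are
orthogonal. The variable $\lambda$ acts on $V$ as multiplication by $e^{2\pi it}$. We write
$V_{<a}$, $V_{>a}$ and $V_{(c,a)}$ for the subspaces with frequencies in the indicated
ranges.

A real number $c$ is a {\em cut} for $u$ if $e^{2\pi ic}$ is not an eigenvalue of $u$. In
that case let $H_c$ be the Hermitian matrix with $e^{2\pi iH_c}=u$ and spectrum in
$(c,c+1)$. The map
\[
T_c:\mC[\lambda]^n\to V_{>c},\qquad (T_cp)(t)=e^{2\pi itH_c}p(e^{2\pi it}),
\]
is an isomorphism of modules, and an isometry for the norm of the Hardy space $H^2$.

A {\em lattice} for $u$ is a submodule $L$ of finite codimension in $V_{>c}$, for some cut
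$c$. Let $u$ depend continuously on a point $x$. A family of lattices $L(x)$ is
{\em continuous} if, near each point, there is a common cut $c$ such that $T_c^{-1}L(x)$ is
a continuous map to some $Q_r$. The same is then true for each common cut $c'<c$. Indeed,
$T_{c'}^{-1}T_c$ is multiplication by the polynomial matrix $\lambda^{H_c-H_{c'}}$, which is
continuous in $x$ and has locally constant determinant.

\subsection{Continuous factorisation}

We allow a noncompact parameter space in order to cover $\mathscr O_{b,G}$ later.

\begin{proposition}\label{cont}
Let a Hausdorff space $\mathcal M$ be the union of compact sets
$M_1\subset M_2\subset\cdots$, each in the interior of the next. Suppose that $M_j=M(A_j)$
for Banach algebras $A_j$ with $\sr A_j\le s<\infty$, and that $M_{j-1}$ is a hull in $M_j$.
Let $f:\mathcal M\to\SL_n(\mC)$ be a null-homotopic map whose restriction to each $M_j$ is
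a Gelfand transform. Put
\[
k=\Big\lceil\frac{s+2}{n-1}\Big\rceil+3 .
\]
Then $f$ has a continuous triangular factorisation of length $2k+5$.
\end{proposition}

\begin{proof}
Each of Steps 1, 2 and 4 involves a real parameter, and works for all sufficiently large
values of it, locally uniformly on $\mathcal M$. In each case we take the parameter to be a
sufficiently large continuous function on $\mathcal M$.

\smallskip
\noindent{\bf 1.} {\em Reduction to a unitary matrix.}
Let $\chi:\mathcal M\to\mC^{n-1}$ list the coefficients of the characteristic polynomial of
$f$, other than the first and the last. Let $\mathcal C(x)$ be the set of
$a\in\frac1{n+1}\mZ$ such that no eigenvalue of $f(x)$ has an argument in the closed
interval with centre $2\pi a$ and radius $2/(n+1)$. These intervals give $n+1$ disjoint
arcs of the circle, so $\mathcal C(x)\ne\emptyset$. The set $\mathcal C(x)$ is invariant
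under integer shifts and depends only on $\chi(x)$. Moreover,
$\mathcal C(x')\supset\mathcal C(x)$ for $x'$ near $x$.

We use the norm-decreasing flow on conjugacy classes, cf.\ \cite{KN}:
\[
\dot\nu=C\nu-\nu C,\qquad C=\nu^*\nu-\nu\nu^*,\qquad \nu(0)=f(x).
\]
Here $\nu=gfg^{-1}$, where $\dot g=Cg$ and $g(0)=I$. For the Hilbert--Schmidt norm, the
derivative of $\|\nu\|^2$ is $-2\|C\|^2$. So the flow exists for all positive times and has
a normal limit point. Hence $\|\nu\|^2$ decreases to the sum of the squared moduli of the
eigenvalues of $f(x)$. By Dini's theorem the convergence is locally uniform in $x$. The Schur
form then shows that, at large times, $\nu$ is close to a normal matrix with the same
eigenvalues as $f(x)$.

Write $g$ as a unitary matrix times an upper triangular matrix $b$ with positive diagonal.
Take the polar decomposition $up$ of $bfb^{-1}$, which is unitarily similar to $\nu$. We get
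\begin{equation}\label{polar}
f=b^{-1}up\,b,
\end{equation}
where all factors are continuous, $p$ is positive definite, $u$ is unitary, and every element
of $\mathcal C(x)$ is a cut for $u(x)$. Since $f$, $b$ and $p$ are null-homotopic, so is $u$.

\smallskip
\noindent{\bf 2.} {\em A continuous family of lattices.}
Let $\Phi(x,t)$, $0\le t\le1$, be a unitary homotopy from $I$ to $u(x)$. Extend it by
$\Phi(x,t+1)=u(x)\Phi(x,t)$. Convolve it in $t$ with the Fej\'er kernel that multiplies the
frequency $\mu$ by $\max\{1-|\mu|/R,0\}$. For large $R$ we obtain an invertible continuous
matrix $\Psi(x,t)$ whose columns lie in $V$. For $v\in V$, the function $\Psi^{-1}v$ is
rational in $\lambda=e^{2\pi it}$. Let $L(x)$ be the set of $v\in V$ for which it has no pole
in the unit disc.

Locally $\Psi=T_cP$, where $P$ is a polynomial matrix of bounded degree that depends
continuously on $x$ and is invertible on the unit circle. Let $\Delta$ be the monic factor of
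$\det P$ that carries the roots in the disc. It is continuous in $x$ and has locally constant
degree $r$. Then $T_c^{-1}L=P\,\mC[\lambda]^n+\Delta\,\mC[\lambda]^n$. The quotient of
$\mC[\lambda]^n$ by this module is the cokernel of $P$ on $(\mC[\lambda]/(\Delta))^n$, and it has
the constant dimension $r$. So $L$ is a continuous family of lattices.

\smallskip
\noindent{\bf 3.} {\em Balancing the lattices.}
We say that $L$ is {\em balanced at $x$} if there are $a,a'\in\mathcal C(x)$ with
\begin{equation}\label{bal}
a\le a'\le a+k,\qquad L(x)\cap V_{<a}=0,\qquad L(x)+V_{<a'}=V .
\end{equation}
We claim that $L$ can be made balanced everywhere.

Let $\sigma=\mathcal C(x)$, and let $c\in\sigma$ satisfy $L(x)\subset V_{>c}$. In \eqref{bal}
we may assume that $a,a'\ge c$, after replacing them by $\max\{a,c\}$ and $\max\{a',c\}$. For
$c'\in\sigma\cap[c,c+1)$, let $F_{c'}$ be the spectral subspace of $H_c$ for the interval
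$(c,c')$. These subspaces form a point $F$ of a partial flag manifold $\mathcal F$, and
\[
T_c^{-1}V_{(c,c'+j)}=\mathcal P_j\oplus\lambda^jF_{c'}\qquad(j=0,1,\dots).
\]
Hence being balanced is an open condition on $x$. Moreover, it says that $(T_c^{-1}L,F)$ avoids
a certain closed algebraic subset $\Sigma\subset Q_r\times\mathcal F$. The set $\Sigma$ is
invariant under the diagonal action of the unitary group. By Lemma~\ref{codim},
\begin{equation}\label{cod}
\operatorname{codim}\Sigma\ge(n-1)(k-1)+1\ge s+2(n-1)+3 .
\end{equation}

Put $M_0=\emptyset$, and suppose that $L$ is balanced on $M_{j-1}$. We make it balanced on $M_j$
without changing it on $M_{j-1}$. This will prove the claim.

Let $Y\subset\mC^{n-1}$ be a cube containing $\chi(M_j)$. The graph of $\chi|_{M_j}$ is a hull for
$C(Y,A_j)$; let $B$ be the corresponding quotient algebra. Then $M(B)=M_j$, and
$\sr B\le s+2(n-1)$ by Lemma~\ref{param}. The set $M_{j-1}$ is a hull for $B$, and so is the
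preimage in $M_j$ of every closed set under $\chi$.

List the finitely many possible values of $\mathcal C(x)$ as $\sigma_1,\sigma_2,\dots$, with
subsets listed before the sets that contain them. The sets
$Y_l=\{x\in M_j:\mathcal C(x)\in\{\sigma_1,\dots,\sigma_l\}\}$ are compact, and $Y_0=\emptyset$.
Suppose that $L$ is balanced on $M_{j-1}\cup Y_{l-1}$. The set of points of $Y_l$ where it is not
balanced is compact, and its image under $\chi$ misses $\chi(Y_{l-1})$. Choose a real continuous
function $\rho$ of $\chi$ that equals $1$ on this set and $0$ on $Y_{l-1}$. Then
\[
Z=Y_l\cap\{\rho\ge\tfrac12\},\qquad Z'=Z\cap\big(M_{j-1}\cup\{\rho=\tfrac12\}\big)
\]
are hulls for $B$. We have $\mathcal C=\sigma_l$ on $Z$, and $L$ is balanced on $Z'$.

Take a compact neighbourhood $N$ of $Z$ in $\mathcal M$ on which $\mathcal C\supset\sigma_l$.
Take $c\in\sigma_l$ so negative that $T_c^{-1}L$ is defined and continuous near $N$. Apply
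Theorem~\ref{gp} to the algebra $B_Z$, the hull $Z'$ and the map $(T_c^{-1}L,F)$. Its target is a
finite disjoint union of varieties $Q_r\times\mathcal F$, which is of class $\mathcal A_0$, and
\eqref{cod} is the required bound on the codimension. We get a homotopy $(L_t,F_t)$, relative to
$Z'$, that ends outside $\Sigma$.

Write $F_t=g_tF$, where $g_t$ is continuous and unitary, and equals $I$ for $t=0$ and on $Z'$. To
do so, subdivide the time interval and use a local section of $(g,F)\mapsto(gF,F)$ for which $g=I$
on the diagonal. Since $\Sigma$ is invariant, $T_c(g_t^{-1}L_t)$ is a homotopy of lattices on $Z$,
relative to $Z'$, that ends in a balanced family. Extend it as the constant homotopy over
\[
N\cap\big(\partial N\cup M_{j-1}\cup(Y_l\cap\{\rho\le\tfrac12\})\big),
\]
then over $N$ by Borsuk's theorem, and then as the constant homotopy outside $N$. The new family
is balanced on $M_{j-1}\cup Y_l$. Induction on $l$ proves the claim.

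\smallskip
\noindent{\bf 4.} {\em A short null-homotopy.}
For $\tau\ge0$, let $D_\tau$ multiply the term of frequency $\mu$ by $e^{-2\pi\mu\tau}$. Then
$L^\tau=D_\tau^{-1}L$ is again a lattice. We work on a small compact neighbourhood of a point. There
we have fixed cuts $c\le a\le a'$ that satisfy \eqref{bal} and $L\subset V_{>c}$, and no frequency
lies within some $\delta>0$ of $a$ or $a'$. All constants below are uniform on this neighbourhood.

Let $\Lambda$ be the $r$-dimensional space of formal series $\ell=\sum_{\mu>c}e^{2\pi i\mu t}\xi_\mu$
orthogonal to $L$, where $u\xi_\mu=e^{2\pi i\mu}\xi_\mu$. These spaces form a vector bundle, antidual
to $V_{>c}/L$; fix a continuous norm $\|\cdot\|_\Lambda$ on it. Since $\lambda$ acts continuously on
$V_{>c}/L$, we have $|\xi_\mu|\le C^{\mu-c+1}\|\ell\|_\Lambda$. So for large $\tau$ the space
$\mathcal K=D_\tau\Lambda$ consists of continuous functions. It is the orthogonal complement of
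$L^\tau$ in the closure of $V_{>c}$, and it has a local basis that depends continuously on $(x,\tau)$
in the supremum norm.

By \eqref{bal}, truncation $\Lambda\to V_{(c,a')}$ is injective, and truncation $\Lambda\to V_{(c,a)}$
is surjective. The first fact gives
\[
\|D_\tau\ell\|_2\ge C^{-1}e^{-2\pi a'\tau}\|\ell\|_\Lambda,\qquad\text{while}\qquad
\|(D_\tau\ell)_{>a'}\|_\infty\le Ce^{-2\pi(a'+\delta)\tau}\|\ell\|_\Lambda .
\]
Thus each unit vector of $\mathcal K$ is uniformly within $O(e^{-2\pi\delta\tau})$ of its projection to
$V_{(c,a')}$. By the second fact, for each unit vector $v\in V_{(c,a)}$ there is $\ell$ with
$\ell_{<a}=D_\tau^{-1}v$ and $\|\ell\|_\Lambda\le Ce^{2\pi a\tau}$. Then
$\|D_\tau\ell-v\|_\infty=O(e^{-2\pi\delta\tau})$.

Let $\kappa(t)=\sum v_j(t)v_j(t)^*$, where $(v_j)$ is an orthonormal basis of $\mathcal K$. Then
$\xi^*\kappa(t)\xi$ is the supremum of $|\xi^*v(t)|^2$ over the unit ball of $\mathcal K$. The analogous
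matrix for $V_{(c,a)}$ is $H_a-H_c$. The preceding estimates therefore give, as $\tau\to\infty$,
\begin{equation}\label{kernel}
H_a-o(1)\le H_c+\kappa(t)\le H_{a'}+o(1).
\end{equation}

By the Beurling--Lax theorem, the closure of $T_c^{-1}L^\tau$ in $H^2$ is $\Theta H^2$ for a unique
rational inner $n\times n$ matrix $\Theta$ with $\Theta(1)=I$. The reproducing kernel of
$H^2\ominus\Theta H^2$ is
\[
\frac{I-\Theta(\lambda)\Theta(\lambda')^*}{1-\lambda\overline{\lambda'}} .
\]
Setting $\lambda'=1$ shows that $\Theta$ depends continuously on $(x,\tau)$. For $\lambda'=\lambda$ on the
unit circle, the kernel equals $\lambda\Theta'(\lambda)\Theta(\lambda)^{-1}$. Hence the unitary path
$\gamma(t)=e^{2\pi itH_c}\Theta(e^{2\pi it})$ satisfies
\[
\gamma(0)=I,\qquad\gamma(1)=u,\qquad \frac1{2\pi i}\gamma'(t)\gamma(t)^{-1}=H_c+\kappa(t).
\]
By the uniqueness of $\Theta$, the path does not depend on $c$. It is thus defined and continuous on all of
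$\mathcal M$. For large $\tau$, \eqref{kernel} shows that at each $x$ there is a real number $a$ with
\begin{equation}\label{short}
aI<\frac1{2\pi i}\gamma'(t)\gamma(t)^{-1}<(a+k+1)I\qquad(0\le t\le1).
\end{equation}

\smallskip
\noindent{\bf 5.} {\em The factorisation.}
Put $w_j=\gamma(\frac j{2k+2})\gamma(\frac{j-1}{2k+2})^{-1}$, so that $u=w_{2k+2}\cdots w_1$. By
\eqref{short}, a unimodular scalar multiple $w$ of $w_j$ is joined to $I$ by a unitary path of length less
than $\pi/2$ in the operator norm. So $\re\xi^*w\xi>0$ for all $\xi\ne0$. Consequently, no principal minor
of $w_j$ vanishes. The same holds for $p$.

Each of the $2k+3$ matrices $w_{2k+2},\dots,w_1,p$ is therefore a product of a continuous upper and a
continuous lower triangular matrix, in either order. Alternate the orders and merge adjacent factors. This
gives a triangular factorisation of $up$ of length $2k+4$. By \eqref{polar}, $f$ has one of length $2k+5$.
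\end{proof}

\subsection{End of the proof}

Let $s=\sr A<\infty$ and $f\in\El_n(A)$. Apply Proposition~\ref{cont} to $\hat f$, with $A_j=A$ for all $j$.
Then apply Proposition~\ref{oka}(2) and Lemma~\ref{diag}. We get $t_n(A)\le2k+7$, which is the upper bound
in \eqref{eqmain}. \hfill$\Box$

\section{Proof of the Lower Bound in Theorem~\ref{main}}\label{S7}

In this section we fix $m\ge1$ with $t_n(A)\le2m+2$. We put $X=S^{2n-2}$ and $q=2m(n-1)+3$. Our aim is to
show that every map $M\to S^q$ is null-homotopic.

\subsection{Preliminaries}

We recall some facts from \cite[Ch.~VII, \S2]{Whi}. For a sphere $Y$ of positive dimension, the James
construction $J(Y)$ is the free topological monoid on $Y$, with the base point as its unit. The natural map
$J(Y)\to\Omega(S^1\wedge Y)$ is a homotopy equivalence, and it preserves products up to homotopy. In this
way we identify $J(X)$ with the space of loops in $\mC^n\setminus\{0\}$ based at $e=(1,0,\dots,0)^T$. The
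space $J(X)$ has one cell in each dimension $j(2n-2)$, formed by the words of length $j$.

The James--Hopf map $\mathsf H_j:J(X)\to J(X^{\wedge j})$ sends a word $x_1\cdots x_r$ to the product of all
$x_{i_1}\wedge\cdots\wedge x_{i_j}$ with $i_1<\cdots<i_j$, ordered lexicographically from the right. It sends
words of length less than $j$ to the base point. Also, $\mathsf H_1$ is the identity, and
\begin{equation}\label{hopf}
\mathsf H_j(wx)=\mathsf H_j(w)\cdot\big(\mathsf H_{j-1}(w)\wedge x\big)\qquad(w\in J(X),\ x\in X).
\end{equation}
Here ${}\wedge x$ is applied to each letter, and $\mathsf H_0(w)\wedge x$ means $x$.

\subsection{Auxiliary results}

\begin{lemma}\label{compress}
For every hull $Z$ and every continuous map $\theta:Z\to J(X)$, there is a continuous map $\gamma:M\to J(X)$
such that $\mathsf H_m(\gamma\theta)$ is null-homotopic on $Z$.
\end{lemma}

\begin{proof}
We may assume that $Z\ne\emptyset$. The algebra
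\[
\{v\in C([0,1],A_Z):v(0)=v(1)\in\mC\}
\]
has maximal ideal space $S^1\wedge Z_+$, where $Z_+$ is $Z$ with a base point added. Apply Lemma~\ref{holo} to
this algebra and to the simply connected target $\mC^n\setminus\{0\}$. After multiplication by a constant
matrix, we get a loop $v_t$ in $U_n(A_Z)$, based at $e$, that represents $\theta$.

The maps $\GL_n(A)\to\GL_n(A_Z)\to U_n(A_Z)$, where the second takes the first column, have the path lifting
property. Lift $v_t$ to a path $f_t$ with $f_0=I$, and divide its last column by its determinant. By (F4),
$f=f_1$ belongs to $\El_n(A)$. So $f$ is a product of at most $2m+2$ unitriangular matrices.

We now rearrange the factors as in Tavgen's rank reduction \cite{Tav}. For vectors $y,z$ of length $n-1$, put
\[
R(y)=\begin{pmatrix}1&y^T\\0&I\end{pmatrix},\qquad C(z)=\begin{pmatrix}1&0\\z&I\end{pmatrix}.
\]
Each unitriangular matrix has the form $R(y)h$ or $C(z)h$, where $h=\mathrm{diag}(1,h')$. Such matrices $h$
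normalise both of these groups and fix $e$. Also $R(y)e=e$. Moving the matrices $h$ to the right, we obtain
$fe=\psi(a)$ for some $a\in A^{(2m+2)(n-1)}$, where
\[
\psi(y_0,z_0,\dots,y_m,z_m)=R(y_0)C(z_0)\cdots R(y_m)C(z_m)e .
\]

Over $M$ we have two families of paths from $e$ to $\hat fe$ in $\mC^n\setminus\{0\}$, namely $\hat f_te$ and
$\psi(t\hat a)$. Let $\gamma$ be the family of loops that go out along the second path and return along the
first. On $Z$ both paths are loops, so $\gamma\theta$ is homotopic there to the family of loops
$t\mapsto\psi(t\hat a)$. As a map from $Z$ to the loop space, this family factors through the affine variety
$\psi^{-1}(e)$.

The equation $\psi=e$ leaves $y_0$ free and determines $z_0$. Its only other content is that the first
coordinate of $R(y_1)C(z_1)\cdots C(z_m)e$ equals $1$. So $\psi^{-1}(e)$ is the product of $\mC^{n-1}$ and a
hypersurface in $\mC^{2m(n-1)}$. By \cite{Ham}, it has the homotopy type of a CW complex of dimension less than
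$m(2n-2)$. Thus $\gamma\theta|_Z$ is homotopic to a map into the words of length less than $m$.
\end{proof}

For $w\in\mC$, let $[w]$ be its image in the sphere $S^2$ obtained by collapsing $\{|w|\ge1\}$ to the base point.

\begin{lemma}\label{normal}
Let $\phi:M\to S^q$ be continuous. There are $b\in A$ and continuous maps $\theta_0:N\to S^1$ and
$\theta_1,\dots,\theta_m:N\to X$, where $N=\{|\hat b|\le1\}$, with the following property. The map $\phi$ is
homotopic to the map that equals $[\hat b]\wedge\theta_0\wedge\cdots\wedge\theta_m$ on $N$ and the base point
elsewhere.
\end{lemma}

\begin{proof}
Let $E=\mC^{q-1}\setminus\{w=z_1\cdots z_{q-2}=0\}$. It is Oka by (O2). Put $\rho(z)=|z_1\cdots z_{q-2}|$. Define
a continuous map $\pi:E\to S^q$ by
\[
\pi(w,z)=\Big[\frac w{\rho(z)}\Big]\wedge\frac{z_1}{|z_1|}\wedge\cdots\wedge\frac{z_{q-2}}{|z_{q-2}|}
\]
where $|w|\le\rho(z)$, and by the base point elsewhere. The subset of $E$ given by $|z_1|=\cdots=|z_{q-2}|=1-|w|$
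is the join of a circle and a $(q-2)$-torus. It is homotopy equivalent to the double suspension of the torus, and
hence to a wedge of spheres. On its top homology group, $\pi$ has degree $\pm1$. Therefore $\pi$ has a right
homotopy inverse.

It follows from Lemma~\ref{holo} that $\phi$ is homotopic to $\pi(\hat b,\hat a)$ for some $b\in A$ and
$a\in A^{q-2}$. Choose $\varepsilon>0$ with $\rho(\hat a)>0$ on $\{|\hat b|\le\varepsilon\}$. Deform the denominator
$\rho(\hat a)$ linearly to $\varepsilon$, and rename $b/\varepsilon$ as $b$. Finally, group the $q-2=1+m(2n-2)$ circle
factors into one circle and $m$ copies of $X$.
\end{proof}

\begin{proposition}\label{null}
Every continuous map $\phi:M\to S^q$ is null-homotopic.
\end{proposition}

\begin{proof}
Take $b$, $N$ and $\theta_j$ from Lemma~\ref{normal}. For $S\subset\{1,\dots,m\}$, let $\theta_S:N\to J(X)$ be the
product of the $\theta_j$, $j\in S$, in increasing order. Choose distinct points $c_S\in\mD$. Apply
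Lemma~\ref{compress} to the union of the disjoint hulls $Z_S=\{\hat b=c_S\}$, with $\theta=\theta_S$ on $Z_S$. We get
a single map $\gamma$ such that $\mathsf H_m(\gamma\theta_S)$ is null-homotopic on $Z_S$ for every $S$.

For $0\le j\le m$ and $S\subset\{1,\dots,j\}$, consider the element
\[
h_{j,S}=\mathsf H_j(\gamma\theta_S)\wedge\theta_{j+1}\wedge\cdots\wedge\theta_m
\]
of the group $[N,J(X^{\wedge m})]=[S^1\wedge N_+,S^{q-2}]$ of homotopy classes. By \eqref{hopf},
\[
h_{j,S\cup\{j\}}=h_{j,S}\cdot h_{j-1,S}\qquad\text{for }S\subset\{1,\dots,j-1\}.
\]
By descending induction on $j$, the class $h=h_{0,\emptyset}=\theta_1\wedge\cdots\wedge\theta_m$ is a product
$g_1\cdots g_r$ of classes of the form $\mathsf H_m(\gamma\theta_S)^{\pm1}$. A null-homotopy on $Z_S$ extends to a
neighbourhood of $Z_S$. So there are disjoint closed discs $D_l\subset\mD$ such that $g_l$ is null-homotopic on
$\{\hat b\in D_l\}$.

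Define $P:M\to S^2\wedge S^1\wedge N_+$ by $P(x)=[\hat b(x)]\wedge\theta_0(x)\wedge x$ on $N$, and by the base point
elsewhere. Then $\phi$ is homotopic to $(\mathrm{id}_{S^2}\wedge h)\circ P$. Suspension is a homomorphism, so
$\mathrm{id}_{S^2}\wedge h$ is the sum of the classes $\mathrm{id}_{S^2}\wedge g_l$. We may form this sum in the
coordinate $S^2$, with the $l$th summand supported over $D_l$. The composition of the sum with $P$ then involves $g_l$
only on $\{\hat b\in D_l\}$, where $g_l$ is null-homotopic. Hence $\phi$ is null-homotopic.
\end{proof}

\subsection{End of the proof}

Put $p=m(n-1)+2$, so that $q=2p-1$. Let $(a,b)\in U_{p+1}(A)$ and $Z=\{\hat b=0\}$. If $Z\ne\emptyset$, then
Proposition~\ref{null} applies to $A_Z$, by (F2). So the map $\hat a:Z\to\mC^p\setminus\{0\}$ is null-homotopic, and it
extends to $M$. By (F3), $(a,b)$ is reducible. We have proved that
\[
t_n(A)\le2m+2\quad\Longrightarrow\quad\sr A\le m(n-1)+2 .
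\]
If $t_n(A)$ is finite, choose $m\ge1$ with $t_n(A)\in\{2m+1,2m+2\}$. Then $s$ is finite and
$m\ge\lceil(s-2)/(n-1)\rceil$. This is the lower bound in \eqref{eqmain}. \hfill$\Box$

\section{Proofs of Corollary~\ref{dense} and Theorem~\ref{dirichlet}}\label{S8}

\subsection{Proof of Corollary~\ref{dense}}

Let $R\to B$ be a unital homomorphism with dense range from a ring to a Banach algebra. The image of $\El_n(R)$ is dense
in $\El_n(B)$. By Gaussian elimination and Lemma~\ref{diag}, an element of $\SL_n(B)$ near the identity is a product of
four unitriangular matrices. By symmetry, the last of them can be taken of either type. Merging it with the next factor
gives
\begin{equation}\label{plus3}
t_n(B)\le t_n(R)+3 .
\end{equation}
For $R=A$ and $n=2$, Theorem~\ref{main} now yields $2\sr B-3\le2\sr A+20$. \hfill$\Box$

\subsection{The stable rank of $\mathscr W_G$ and $\mathscr A_G$}

Put $s=\lfloor d/2\rfloor+1$. The formula $\sr\mathscr W_G=\sr\mathscr A_G=s$ is part of \cite[Thm.~3.4]{BS}. The proof
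there realises $\mD^d/\Gamma$ as a domain in $\mC^d$ by Chevalley's theorem, which requires $\Gamma$ to be generated by
reflections. We therefore give an argument for general $\Gamma$.

Let $(a,b)$ be a unimodular $(s+1)$-tuple. The zero set of $b$ in $\overline{\mD}{}^d$ is invariant and polynomially convex.
Extend $a$ continuously and invariantly to $\mC^d$. There is a smooth invariant strictly plurisubharmonic exhaustion $\rho$
of $\mC^d$ such that $\rho<0$ on this zero set and $a\ne0$ on $\{\rho\le0\}$. By \cite{Was}, we may take $\rho$ to be a Morse
function with $0$ as a regular value. Its indices are at most $d$. By equivariant Morse theory, $\mC^d/\Gamma$ is obtained from
$\{\rho\le0\}/\Gamma$, up to homotopy, by attaching cells of dimension at most $d\le2s-1$. So $a$ extends from
$\{\rho\le0\}/\Gamma$ to a map $\mC^d/\Gamma\to\mC^s\setminus\{0\}$. By (F3), the stable rank is at most $s$.

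Conversely, let $j=s-1\ge1$. Choose invariant polynomials $h_1,\dots,h_d$ that are local coordinates centred at a point of
$\mD^d$; elementary symmetric polynomials minus constants will do. For small $\varepsilon>0$, consider the unimodular tuple
\[
\Big(h_1,\dots,h_j,\ \sum_{i\le j}h_ih_{j+i}-\varepsilon^2\Big).
\]
In the chart, take the real $2j$-ball given by $h_{j+i}=\overline{h_i}$ for $i\le j$, by $\sum_{i\le j}|h_i|^2\le\varepsilon^2$,
and by $h_d=0$ if $d$ is odd. On its boundary the last entry vanishes and $(h_1,\dots,h_j)$ has degree one. So the tuple is not
reducible.

\subsection{Proof of Theorem~\ref{dirichlet}}

Since $d+1\le2s\le d+2$, the bounds for $\mathscr W_G$ and $\mathscr A_G$ follow from Theorem~\ref{main}. The homomorphism
$f\mapsto f(\cdot/2)$ from $\mathscr O_{b,G}$ to $\mathscr A_G$ has dense range. So \eqref{plus3} gives the lower bound for
$\mathscr O_{b,G}$.

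For the upper bound, let $f\in\SL_n(\mathscr O_{b,G})$. Consider the map $(r,z)\mapsto f(rz)$ on the contractible space
$\mathcal M=[0,1)\times(\overline{\mD}{}^d/\Gamma)$. It satisfies the hypotheses of Proposition~\ref{cont} for the algebras
$A_j=C([0,\frac j{j+1}],\mathscr A_G)$, whose stable ranks are at most $s+1$ by Lemma~\ref{param}. So it has a continuous triangular
factorisation of length $2\lceil(s+3)/(n-1)\rceil+11$.

Compose this factorisation with the map $z\mapsto(r(z),z/r(z))$, where $r(z)=\frac12(1+\max_i|z_i|)$. We obtain a continuous
factorisation of $f$ on the Stein space $\mD^d/\Gamma$. By Proposition~\ref{oka}(1) and Lemma~\ref{diag},
\[
t_n(\mathscr O_{b,G})\le2\Big\lceil\frac{s+3}{n-1}\Big\rceil+13\le\frac{d+6}{n-1}+15 .
\]
This completes the proof. \hfill$\Box$

\end{document}
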